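# The smooth Oka principle and partitions of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berwick-Evans, Boavida de Brito and Pavlov proved that the concordance spaces of an ∞-sheaf on smooth manifolds again form an ∞-sheaf. We determine the range of validity of this theorem. On a locally ringed site with open covers, it holds on all slices if and only if the site has partitions of unity. With coefficients in a hypercomplete ∞-topos, it holds on manifolds if and only if countable products preserve effective epimorphisms. Consequences include an Oka principle for all orbifolds and proper Lie groupoids with arbitrary target, a genuine equivariant version, and a version for spaces of sections. The proof does not use the original theorem.

## 1. Introduction

"Sheaf" always means ∞-sheaf. Let $\mathsf{Man}$ be the site of Hausdorff, second countable smooth manifolds, and put $\mathbb A^n=\{x\in\mathbb R^{n+1}:\sum x_i=1\}$. For a presheaf $F$, define
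$$\mathbf BF(X)=\bigl|[n]\mapsto F(X\times\mathbb A^n)\bigr|. \tag{1}$$
The main theorem of [BBP] says that $\mathbf BF$ is a sheaf whenever $F$ is a sheaf of spaces on $\mathsf{Man}$. Equivalently, $\mathbf BF(M)\simeq\operatorname{Map}(\operatorname{Sing}M,\mathbf BF(*))$. This is now called the *smooth Oka principle*.

### Previous results

* Madsen and Weiss [MW] proved the statement on $\pi_0$ for sheaves of sets. The analogue for schemes is false [MV, §3, Example 2.7].
* **Other coefficients.** Bunke, Nikolaus and Völkl [BNV] treated stable coefficients on compact manifolds. Pavlov [P1] extended the theorem to algebras over simplicial algebraic theories.
* **Other domains.** Clough [Cl] extended it to paracompact Hausdorff manifolds modelled on Hilbert, nuclear Fréchet or nuclear Silva spaces. Pavlov [P2] proved an analogue for topological spaces with numerable covers. Ayala, Francis and Rozenblyum [AFR] have related results for a restricted class of sheaves on stratified spaces.
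* **Orbifolds.** Sati and Schreiber [SS] proved an "orbi-smooth Oka principle" for resolvable singularities and suitably truncated coefficients. Cnossen [Cn] identified homotopy invariant sheaves on $G$-manifolds with $G$-spaces. Clough, Cnossen and Linskens [CCL] identified those on separated differentiable stacks with global spaces. To compute $\mathbf BF$ from these identifications, one needs to know that it is a sheaf.

### New results

A *ringed site* will mean a small ∞-category $\mathcal C$ with finite products, together with:

* a subcanonical pretopology whose covers consist of monomorphisms;
* a $0$-truncated commutative ring object $R\in\mathcal C$ that is local in $\operatorname{Sh}(\mathcal C)$.

Local means that the locus $0=1$ is empty, and that $R$ is covered by the loci where $t$ and $1-t$ are invertible. With $R$ in place of $\mathbb R$, formula (1) defines $\mathbf B$ on $\mathcal C$ and on each slice $\mathcal C_{/X}$.

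A *partition of unity* on $X$ is a family $\varphi_a:X\to R$ such that locally all but finitely many $\varphi_a$ vanish and $\sum\varphi_a=1$. It is *subordinate* to a cover $\{U_a\}$ if, for each $a$, the object $X$ is covered by $U_a$ and the subsheaf on which $\varphi_a$ vanishes. For manifolds these are the usual notions.

**Theorem A.** *For a ringed site $\mathcal C$, the following are equivalent.*

* *(a) Every cover has a subordinate partition of unity.*
* *(b) For every $X\in\mathcal C$ and every sheaf of spaces $F$ on $\mathcal C_{/X}$, the presheaf $\mathbf BF$ is a sheaf.*

The theorem of [BBP] is the case $\mathcal C=\mathsf{Man}$, $X=*$ of (b). Condition (a) also holds for $G$-manifolds with $G$ compact, separated stacks, supermanifolds, and conically smooth stratified spaces [AFT]. It fails in analytic and algebraic geometry. The implication (b)⇒(a) uses the slices; we do not claim it from the case $X=*$ alone.

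The homotopical input is the following theorem, which involves no geometry. Let $\mathcal X$ be an ∞-topos and $R$ a $0$-truncated commutative ring in it. For $F\in\mathcal X$, put $\Pi F=|\operatorname{Map}(\mathbb A^\bullet,F)|$. The *path pullback* of $E\to G\leftarrow Z$ is the limit of
$$E\longrightarrow G\xleftarrow{\ \mathrm{ev}_0\ }G^R\xrightarrow{\ \mathrm{ev}_1\ }G\longleftarrow Z. \tag{2}$$

**Theorem B.** *The following are equivalent.*

* *(i) For every $F\in\mathcal X$, the relation "is joined by a path $R\to F$ to" on points $1\to F$ is transitive.*
* *(ii) $\Pi$ preserves the limit of every diagram (2).*

*If they hold, $\Pi$ also preserves all small products.*

The next theorem varies the coefficients. The realization in (1) is then formed in the coefficient category.

**Theorem C.** *For a hypercomplete ∞-topos $\mathcal D$, the following are equivalent.*

* *(i) Countable products of effective epimorphisms in $\mathcal D$ are effective epimorphisms.*
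* *(ii) $\mathbf B$ preserves $\mathcal D$-valued sheaves on $\mathsf{Man}$.*
* *(iii) $\mathbf B$ preserves $\mathcal D$-valued sheaves on all slices of every ringed site that satisfies (a) and in which every cover has a countable subcover.*

This includes pro-étale hypersheaves and light condensed anima. Hypercompleteness cannot be dropped (Remark 6.2).

For the applications, recall that on $\operatorname{Sh}(\mathsf{Man})$ the functor $\Pi$ is the shape. Separated stacks are the stacks presented by proper Lie groupoids; they include all orbifolds. Write $\Pi_{\mathrm{gl}}$ for the global homotopy type of [CCL].

**Corollary D.**

1. *For every separated stack $\mathfrak X$ and every sheaf $F$ on the site of separated stacks,*
$$\mathbf BF(\mathfrak X)\simeq\operatorname{Map}_{\mathrm{gl}}(\Pi_{\mathrm{gl}}\mathfrak X,\Pi_{\mathrm{gl}}F).$$
*In particular, for every $Y\in\operatorname{Sh}(\mathsf{Man})$,*
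$$\Pi(Y^{\mathfrak X})\simeq\operatorname{Map}_{\mathrm{gl}}(\Pi_{\mathrm{gl}}\mathfrak X,\Pi_{\mathrm{gl}}Y),\qquad(\Pi_{\mathrm{gl}}Y)(G)=\Pi(Y^{*/\!/G}).$$
*The map $\Pi(Y^{\mathfrak X})\to\operatorname{Map}(\Pi\mathfrak X,\Pi Y)$ is an equivalence as soon as it is one for $*/\!/G$, for each isotropy group $G$ of $\mathfrak X$.*

2. *Let $G$ be a compact Lie group and $F$ a sheaf on $G$-manifolds. Then $\mathbf BF(M)\simeq\operatorname{Map}_G(M,B_GF)$ for a $G$-space with $(B_GF)^H\simeq\mathbf BF(G/H)$.*

3. *Let $M$ be a manifold and $E\to M$ any map in $\operatorname{Sh}(\mathsf{Man})$. The shapes of the stacks of sections, $U\mapsto\Pi\,\Gamma(U,E)$, form a sheaf on $M$. A map $E\to E'$ over $M$ that induces equivalences on the stalks of these sheaves induces an equivalence $\Pi\,\Gamma(M,E)\simeq\Pi\,\Gamma(M,E')$.*

4. *Let $X$ be a manifold modelled on arbitrary locally convex spaces, in which every open cover has a subordinate smooth partition of unity. Then $\Pi(Y^X)\simeq\operatorname{Map}(\Pi X,\Pi Y)$ for all $Y\in\operatorname{Sh}(\mathsf{Man})$.*

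Part 1 has no hypothesis on the singularities or on the target. Global spaces are needed in it. For $\mathfrak X=*/\!/C_2$ and the sheaf of sets $Y=\mathbb{RP}^\infty$, the space $\Pi(Y^{\mathfrak X})=\Pi Y$ is connected, whereas $\operatorname{Map}(BC_2,BC_2)$ is not.

### Sources of the method

Lemma 3.2 is a form of Quillen's Theorem B and of Rezk's criterion [Re]. The transports of §3 are modelled on Dold's weak covering homotopy property [Do]; they replace the weak Kan fibrations of [BBP]. Treating infinite products through homotopy groups follows [BBP, §5]. Reducing numerable covers to binary and disjoint ones is an idea of Milnor's, developed for spaces in [P2]. In §4 we carry it out with no points and no order on $R$.

## 2. Conventions

Let $\mathcal X$ be an ∞-topos and $R$ a $0$-truncated commutative ring in it. We use the following standard facts.

* The subobjects of an object form a frame, and pullback preserves unions and intersections.
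* A binary union is the pushout over the intersection.
* A union of pairwise disjoint subobjects is their coproduct.

For $f:Y\to R$ and $c\in\{0,1\}$, let $[f=c]\subset Y$ be the equalizer. Let $[f\ne c]$ be the largest subobject of $Y$ disjoint from $[f=c]$. These two subobjects need not cover $Y$.

A family $w_a:Y\to R$, $a\in A$, is *locally finite* if the subobjects
$$Y_S=\bigcap_{a\notin S}[w_a=0],\qquad S\subset A\text{ finite},$$
cover $Y$. The sum $\sum_a w_a$ is then defined by gluing the finite sums on the $Y_S$. Likewise $\prod_a g(w_a)$ is defined for any $g:R\to R$ with $g(0)=1$.

Let $R\vee R=(R\times0)\cup(1\times R)\subset R^2$. It is the pushout of two copies of $R$ along a point. A *pinch* is a map $(p,q):R\to R\vee R$ sending $0$ to $(0,0)$ and $1$ to $(1,1)$. Equivalently, it is a pair $p,q:R\to R$ with
$$p(0)=q(0)=0,\qquad p(1)=q(1)=1,\qquad R=[p=1]\cup[q=0]. \tag{3}$$
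On $\mathsf{Man}$, take step functions with $p=1$ on $(1/3,\infty)$ and $q=0$ on $(-\infty,2/3)$.

A *homotopy* in $\mathcal X$ is a map $Y\times R\to Y'$. Note that $\mathbf BF(Y)=\Pi(F^Y)$ is defined for all $Y\in\mathcal X$.

## 3. Proof of Theorem B

Since $\Delta^{\mathrm{op}}$ is sifted, $\Pi$ preserves finite products. The points $0$ and $1$ lie in the same component of $\Pi R$, so homotopic maps induce homotopic maps under $\Pi$. In particular $\Pi(R^n)\simeq*$.

The homotopy $(\gamma,s)\mapsto\gamma(s\,\cdot)$ shows that $\mathrm{ev}_0:G^R\to G$ is a homotopy equivalence over $G$, with inverse given by constant paths. Therefore:

* every base change of $\mathrm{ev}_0$ is a $\Pi$-equivalence;
* the limit of $\Pi$ applied to (2) is naturally $\Pi E\times_{\Pi G}\Pi Z$.

Let $\mathcal A\subset\mathcal X$ be the full subcategory on the objects $R^n\cong\mathbb A^n$, $n\ge0$.

**Lemma 3.1.** *There is a natural equivalence $\Pi F\simeq\operatorname{colim}_{A\in\mathcal A^{\mathrm{op}}}\operatorname{Map}(A,F)$.*

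*Proof.* The comma category of $\mathbb A^\bullet:\Delta\to\mathcal A$ over $R^n$ is the category of simplices of $\operatorname{Map}(\mathbb A^\bullet,R^n)$. Its classifying space is $\Pi(R^n)\simeq*$. Apply Quillen's Theorem A [HTT, 4.1.3.1]. ∎

For $\pi:P\to G$ and $\sigma:A\to G$, write $P_\sigma=P\times_GA$.

**Lemma 3.2.** *Suppose that $\Pi P_{\sigma z}\to\Pi P_\sigma$ is an equivalence for all $\sigma:R^n\to G$ and all $z:1\to R^n$. Then $\Pi$ preserves every pullback of $\pi$.*

*Proof.* Restriction from $\mathcal X$ to presheaves on $\mathcal A$ preserves limits. There, $G$ is the colimit of the representables indexed by $\sigma\in\mathcal A_{/G}$. By universality of colimits, $P$ is the colimit of the $P_\sigma$. By Lemma 3.1, the map $\Pi P\to\Pi G$ is therefore
$$\operatorname{colim}_\sigma\Pi P_\sigma\longrightarrow\operatorname{colim}_\sigma *.$$

Every object of $\mathcal A$ has a point. So the hypothesis and two-out-of-three show that $\sigma\mapsto\Pi P_\sigma$ inverts all morphisms. By descent for colimits of spaces [HTT, §6.1.3], the fibre of $\Pi P\to\Pi G$ over a point $g:1\to G$ is $\Pi P_g$.

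For any $Z\to G$, the map $P\times_GZ\to Z$ satisfies the same hypothesis. Hence $\Pi(P\times_GZ)\to\Pi P\times_{\Pi G}\Pi Z$ is an equivalence on the fibres over all points $1\to Z$. These points meet every component of $\Pi Z$. ∎

For $\pi:P\to G$, let $N(\pi)=P\times_{G,\mathrm{ev}_0}G^R$, regarded as an object over $G$ through $\mathrm{ev}_1$. Constant paths give a map $\iota:P\to N(\pi)$ over $G$. A *transport* for $\pi$ is a map $\lambda:N(\pi)\to P$ over $G$ such that $\lambda\iota$ is homotopic to $\mathrm{id}_P$ over $G$.

**Lemma 3.3.** *If $\pi$ has a transport, then $\Pi$ preserves every pullback of $\pi$.*

*Proof.* The factorization $P\to N(\pi)\to G$ is functorial in the arrow $\pi$. For a base change $\pi':P'\to G'$, it gives a map $N(\pi')\to N(\pi)\times_GG'$ over $G'$ that carries $\iota'$ to the base change of $\iota$. Composing with the base change of $\lambda$ gives a transport for $\pi'$.

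By Lemma 3.2, it now suffices to treat $G=R^n$ and to show that the inclusion $i:P_z\to P$ of a fibre is a homotopy equivalence. Define $K:P\times R\to P$ by
$$K(y,s)=\lambda\bigl(y,\ t\mapsto(1-ts)\,\pi(y)+ts\,z\bigr).$$
The formula needs no coherence data, because $R^n$ and $(R^n)^R$ are $0$-truncated.

We have $K_0=\lambda\iota$, which is homotopic to the identity. We also have $\pi K_1=z$, so $K_1=ir$ for a map $r:P\to P_z$. On $P_z$ the path in the formula is constant, so $ri$ is the restriction of $\lambda\iota$. This restriction is homotopic to the identity of $P_z$, since the homotopy from $\lambda\iota$ to $\mathrm{id}_P$ lies over $G$. ∎

*Proof of Theorem B.* We show that (i) and (ii) are each equivalent to the existence of a pinch.

Applying (i) to $F=R\vee R$ gives a pinch. Conversely, two consecutive paths in $F$ define a map $R\vee R\to F$, and composing with a pinch gives (i).

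The points $(0,0)$ and $(1,1)$ lie in the same component of $\Pi(R\vee R)$. If (ii) holds, $\Pi$ of their path pullback is nonempty. The path pullback then has a point, which is a pinch.

Now let $(p,q)$ be a pinch, and consider (2). Put $P=E\times_GG^R$ and $\pi=\mathrm{ev}_1:P\to G$. Then
$$N(\pi)=E\times_GG^{R\vee R},$$
and $\iota$ is precomposition with the first projection $R\vee R\to R$. Let $\lambda$ be precomposition with the pinch. Then $\lambda\iota$ is precomposition with $p$.

The homotopy $(t,s)\mapsto(1-s)p(t)+st$ is constant at $t=0$ and at $t=1$. It therefore induces a homotopy of self-maps of $G^R$ over $G\times G$, and hence a homotopy over $G$ from $\lambda\iota$ to $\mathrm{id}_P$. All the maps between exponents here are maps of $0$-truncated objects, so the diagrams they induce commute coherently. Thus $\lambda$ is a transport. Since $P\to E$ is a $\Pi$-equivalence, Lemma 3.3 gives
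$$\Pi(P\times_GZ)\simeq\Pi P\times_{\Pi G}\Pi Z\simeq\Pi E\times_{\Pi G}\Pi Z.$$
This proves (ii).

It remains to treat products. The set $\pi_0\Pi F$ is the quotient of $\pi_0\operatorname{Map}(1,F)$ by the equivalence relation generated by paths. The path relation is reflexive, symmetric by $t\mapsto1-t$, and transitive by (i). A path in $\prod F_j$ is a family of paths in the $F_j$. Hence $\pi_0\Pi$ preserves products.

For $x:1\to F$, let $\Omega_RF$ be the path pullback of $1\to F\leftarrow1$, pointed by the constant path. By (ii), $\Pi\Omega_RF\simeq\Omega\Pi F$, naturally in the pointed object $F$. So
$$\pi_n(\Pi F,x)\cong\pi_0\Pi\Omega_R^nF.$$
Since $\Omega_R$ preserves products, $\Pi\prod F_j\to\prod\Pi F_j$ is bijective on $\pi_0$ and on all $\pi_n$ at all points $1\to\prod F_j$. These points meet every component, so the map is an equivalence. ∎

## 4. Descent from a partition of unity

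In this section, assume that $[0=1]$ is empty and that $(p,q)$ is a pinch. The *cylinder* of a span $V\leftarrow Z\to W$ is the colimit of
$$V\leftarrow Z\xrightarrow{\,0\,}Z\times R\xleftarrow{\,1\,}Z\to W.$$

**Proposition 4.1.** *Let $\kappa$ be an infinite cardinal and $\mathcal D$ a complete ∞-category. Let $H:\mathcal X^{\mathrm{op}}\to\mathcal D$ take cylinders to limits, and coproducts of at most $\kappa$ objects to products. Let $(\varphi_a)_{a\in A}$, with $|A|\le\kappa$, be a partition of unity on $X\in\mathcal X$. Let $U_a\subset X$ be subobjects with $[\varphi_a\ne0]\subset U_a$. Then*
$$H(X)\xrightarrow{\ \simeq\ }\lim_{[n]\in\Delta}\ \prod_{a_0,\dots,a_n}H(U_{a_0}\cap\dots\cap U_{a_n}).$$

The condition $[\varphi_a\neq0]\subset U_a$ holds whenever the partition is subordinate to $\{U_a\}$.

*Proof.* Replace $\mathcal X$ by $\mathcal X_{/X}$, so that $X$ is terminal. Put $U=\coprod U_a$. Call an object $Y$ *good* if
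$$H(Y\times T)\longrightarrow\lim_{[n]\in\Delta}H(Y\times T\times U^{n+1})$$
is an equivalence for every $T$. It suffices to show that $X$ is good. We use four properties.

**(G1)** *$U$ is good.* The augmented simplicial object $U\times U^{\bullet+1}\to U$ is split.

**(G2)** *An object $Y'$ that maps to a good object $Y$ is good.* Indeed, $Y'\times T$ is a retract of $Y\times(Y'\times T)$.

**(G3)** *Coproducts of at most $\kappa$ good objects are good, and so are cylinders of spans of good objects.* Taking the product with a fixed object preserves these colimits, and $H$ turns them into limits. The middle term $Z\times R$ of a cylinder is good by (G2).

**(G4)** *If $f:Y\to R$ and both $[f\ne0]$ and $[f\ne1]$ are good, then $Y$ is good.*

To prove (G4), put $V=[f\ne1]$, $W=[f\ne0]$ and $g=q(p(f))$. By (3),
$$Y=[p(p(f))=1]\cup[g=0]\subset W\cup[g=0],$$
$$Y=[q(f)=0]\cup[p(f)=1]\subset V\cup[g=1].$$
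Intersecting these gives $Y=(V\cap[g=0])\cup(V\cap W)\cup(W\cap[g=1])$. So the graph of $g$ factors through
$$(V\times0)\cup\bigl((V\cap W)\times R\bigr)\cup(W\times1)\subset Y\times R.$$
Binary unions are pushouts, so this subobject is the cylinder of $V\leftarrow V\cap W\to W$. Now apply (G3) and (G2).

Call a function $u:Y\to R$ *small* if $[u\ne0]$ is good. Each $\varphi_a$ is small, by (G1) and (G2). If $u$ is small, so is its restriction to a subobject, and so is any function that vanishes on $[u=0]$.

**Step 1.** *If $u_1,u_2,\dots:Y\to R$ are small and $\bigcup_n[u_n=1]=Y$, then $Y$ is good.*

First observe that if $u$ is small and $[q(u)=0]$ is good, then the domain of $u$ is good. This is (G4) for $f=p(u)$, because $[f\ne0]\subset[u\ne0]$ and, by (3), $[f\ne1]\subset[q(u)=0]$.

Put $Z_n=\bigcap_{i\le n}[q(u_i)=0]$, with $Z_0=Y$. Let $Y'\subset Y$ be disjoint from $Z_n$. By the observation and descending induction on $k$, each $Y'\cap Z_k$ with $0\le k\le n$ is good. In particular $Y'$ is good.

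Define $y_0=1$ and, for $n\ge1$,
$$y_n=q(y_{n-1})\,(1-q(u_n)),\qquad t_n=p(y_n),\qquad Y_n=[q(y_n)=0].$$
These have three properties.

* On $Z_n$ we have $y_n=1$. So $Y_n$ is disjoint from $Z_n$, and is good.
* On $Y_n$ we have $y_m=t_m=0$ for all $m>n$. In particular $Y_n\subset Y_{n+1}$.
* $[u_n=1]\subset Y_n$. So the $Y_n$ cover $Y$, and $(t_n)$ is locally finite.

Put $W_n=Y_n\cap\bigcap_{i<n}[t_i=1]$. By (3), $Y=Y_i\cup[t_i=1]$ for each $i$. Hence $Y_n\subset W_1\cup\dots\cup W_n$ by induction, and the $W_n$ cover $Y$. If $m\ge n+2$, then $t_{n+1}$ is both $0$ and $1$ on $W_n\cap W_m$, so this intersection is empty.

Let $f=t_1-t_2+t_3-\cdots$. On $W_n\cap W_{n+1}$, it equals $1$ for odd $n$ and $0$ for even $n$. Therefore:

* $[f\ne0]$ is the disjoint union of its intersections with $W_1\cup W_2,\ W_3\cup W_4,\dots$;
* $[f\ne1]$ is the disjoint union of its intersections with $W_1,\ W_2\cup W_3,\ W_4\cup W_5,\dots$.

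Each of these intersections lies in some $Y_n$. By (G2), (G3) and (G4), $Y$ is good.

**Thresholds.** For $n\ge0$, let $\theta_n=p\circ q^{\circ n}$. Then $\theta_n(0)=0$ and $\theta_n(1)=1$. For each $N$, we claim that $R$ is covered by the subobjects
$$\bigcap_{i<k}[\theta_i=1]\ \cap\bigcap_{k<i\le N}[\theta_i=0],\qquad0\le k\le N. \tag{4}$$
By (3), $R=[\theta_i=1]\cup[q^{\circ(i+1)}=0]$ for each $i<N$. Intersect these $N$ covers. On each resulting piece, let $k$ be the first index at which the second alternative was chosen, or $k=N$ if there is none. That piece lies in the $k$-th subobject (4), which proves the claim.

Given $N$ and finitely many functions to $R$, we can therefore cover their domain by pieces on which each function lands in one of the subobjects (4). We call the corresponding $k$ the *position* of the function on that piece.

**Step 2.** *If $(w_a)_{a\in A}$ is a locally finite family of small functions on $Y$ and $\bigcup_a[w_a=1]=Y$, then $Y$ is good.*

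For $n\ge1$, put $\beta_n=1-\theta_{n-1}+\theta_{n+1}$. Since $\beta_n(0)=1$, we may define
$$u_n=\prod_a\beta_n(w_a).$$
Suppose that $n<N$ and that a function $w$ has position $k$. Then:

* $\beta_n(w)=0$ if $k=n$;
* $\beta_n(w)=1$ if $|k-n|\ge2$;
* $\theta_n(w)$ is the constant $0$ or the constant $1$ if $k\ne n$.

We check the two hypotheses of Step 1.

On $Y_S$, take $N=3|S|+2$ and pass to pieces on which each $w_a$, $a\in S$, has a position. Some $n\in\{1,\dots,N-1\}$ is at distance at least $2$ from all these positions, and then $u_n=1$ on the piece. So the $[u_n=1]$ cover $Y$.

Now fix $n$. For a finite set $J\subset A$, let
$$D_J=\bigcap_{a\in J}[\theta_n(w_a)=1]\cap\bigcap_{a\notin J}[\theta_n(w_a)=0].$$
These subobjects are pairwise disjoint. The subobject $D_\varnothing$ is empty, because it is disjoint from every $[w_a=1]$. If $a\in J$, then $D_J\subset[w_a\ne0]$. Hence $D=\bigcup_JD_J$ is good.

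On $Y_S$, take $N=n+1$ and pass to pieces as before. If some $w_a$, $a\in S$, has position $n$, then $u_n=0$ on the piece. Otherwise the piece lies in some $D_J$. So $Y=[u_n=0]\cup D$, and $u_n$ is small. Step 1 applies.

**Step 3.** *$X$ is good.*

Choose a total order on $A$. Put
$$s_a=\sum_{b\le a}\varphi_b,\qquad w_{n,a}=\theta_n(s_a)-\theta_n(s_a-\varphi_a)\quad(n\ge0).$$
The function $w_{n,a}$ vanishes on $[\varphi_a=0]$. So it is small, and for fixed $n$ the family $(w_{n,a})_a$ is locally finite.

The subobjects $[w_{n,a}=1]$ cover $X$. To see this, work on the subobject where all $\varphi_a$ vanish except those indexed by $a_1<\dots<a_r$. Let $0=\sigma_0,\sigma_1,\dots,\sigma_r=1$ be the partial sums. Take $N=r+1$ and pass to a nonempty piece on which each $\sigma_j$ has a position. Choose $n\le N$ different from all these positions. Then $\theta_n(\sigma_0),\dots,\theta_n(\sigma_r)$ is a sequence of constants $0$ and $1$, starting with $0$ and ending with $1$. So $w_{n,a_j}=\theta_n(\sigma_j)-\theta_n(\sigma_{j-1})=1$ for some $j$.

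Put
$$X_n=\bigcup_a[p(w_{n,a})=1],\qquad v_n=1-\prod_a\bigl(1-q(w_{n,a})\bigr).$$
Step 2, applied to the functions $p(w_{n,a})$ on $X_n$, shows that $X_n$ is good. Local finiteness and (3) give $X=X_n\cup[v_n=0]$, so $v_n$ is small. Finally $[w_{n,a}=1]\subset[v_n=1]$, so the $[v_n=1]$ cover $X$. By Step 1, $X$ is good. ∎

**Corollary 4.2.** *For every $F\in\mathcal X$, the functor $H=\mathbf BF$ satisfies the conclusion of Proposition 4.1, with no bound on $|A|$.*

*Proof.* The functor $Y\mapsto F^Y$ takes cylinders to path pullbacks and coproducts to products. By Theorem B, $\Pi$ preserves both. ∎

## 5. Proof of Theorem A

Let $\mathcal X=\operatorname{Sh}(\mathcal C)$. Locality gives $[0=1]=\varnothing$ and $R=[t\ne0]\cup[t\ne1]$, where $t=\mathrm{id}_R$.

**(a)⇒(b).** We first construct a pinch. Suppose that $R=V\cup W$ for two subsheaves. There is a cover of $R$ in $\mathcal C$ each of whose members lies in $V$ or in $W$. Take a subordinate partition of unity, and let $f$ be the sum of the functions belonging to the members that lie in $V$. By local finiteness,
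$$R=V\cup[f=0]=W\cup[f=1].$$

Apply this to $V=[t\ne0]$ and $W=[t\ne1]$, and call the result $q$. Pulling the two equalities back along $0$ and $1$, respectively, gives $q(0)=0$ and $q(1)=1$.

We now have $R=[t\ne0]\cup[q=0]$. Apply the construction again, to $V=[t\ne0]$ and $W=[q=0]$, and call the result $p$. Then $R=[q=0]\cup[p=1]$. Pulling back as before gives $p(0)=0$ and $p(1)=1$. So $(p,q)$ is a pinch.

This pinch pulls back to $\mathcal X_{/X}\simeq\operatorname{Sh}(\mathcal C_{/X})$. By (a) and Corollary 4.2, applied in this ∞-topos, $\mathbf BF$ satisfies Čech descent for every cover in $\mathcal C_{/X}$.

**(b)⇒(a).** Let $\{U_a\}$ cover $X$. For $T\to X$, let $E(T)$ be the set of partitions of unity on $T$ subordinate to $\{U_a\times_XT\}$. The defining conditions are local and stable under pullback, so $E$ is a sheaf on $\mathcal C_{/X}$. If $\varphi,\psi\in E(T)$ and $s:T\to R$, then $(1-s)\varphi+s\psi\in E(T)$.

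Suppose that $T\to X$ factors through some $U_a$. Then $E(T)$ contains the partition with $\varphi_a=1$ and all other terms zero. Linear interpolation contracts $E^T$ to this point, so $\mathbf BE(T)\simeq*$.

This applies to every finite intersection $U_{a_0}\cap\dots\cap U_{a_n}$. By (b), $\mathbf BE(X)$ is a limit of contractible spaces, and so is nonempty. Hence $E(X)$ is nonempty. ∎

## 6. Proof of Theorem C

Let $\mathcal X$ have a pinch, and let $\mathcal D$ be any ∞-topos. A $\mathcal D$-valued sheaf on a site for $\mathcal X$ is the same as a limit-preserving functor $F:\mathcal X^{\mathrm{op}}\to\mathcal D$ [SAG, §1.3.1]. Write $F^Y=F(Y\times-)$ and $\Pi F=|F(\mathbb A^\bullet)|\in\mathcal D$.

*For such functors, $\Pi F\to\Pi(F^R)$ is an equivalence, and $\Pi$ preserves the limits (2).* To see this, present $\mathcal D$ as a left exact localization $L:\operatorname{PSh}(K)\to\mathcal D$. For $k\in K$, the functor $Y\mapsto F(Y)(k)$ preserves limits, so it is represented by an object of $\mathcal X$. By §3, both assertions hold when realizations are formed in $\operatorname{PSh}(K)$. Now apply $L$, which preserves realizations and finite limits.

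**Lemma 6.1.** *Suppose that $\mathcal D$ satisfies (i). For a countable family of limit-preserving functors $F_j:\mathcal X^{\mathrm{op}}\to\mathcal D$, the map*
$$c:\ P=\Pi\Bigl(\prod_jF_j\Bigr)\longrightarrow Q=\prod_j\Pi F_j$$
*is ∞-connective.*

*Proof.* We prove by induction that $c$ is $n$-connective, simultaneously for all such $\mathcal D$ and all families. Condition (i) passes to slices, because a product over $T$ is a base change of the absolute product.

Put $P_0=\prod F_j(1)$. Each $F_j(1)\to\Pi F_j$ is an effective epimorphism. By (i), so is $P_0\to Q$, and hence so is $c$. This is the case $n=0$.

For the inductive step, we must show that the diagonal $P\to P\times_QP$ is $(n-1)$-connective [HTT, 6.5.1.18]. This may be checked after base change along the effective epimorphism $T=P_0\times P_0\to P\times P$.

Pass to $\mathcal D_{/T}$; the functor $-\times T$ preserves limits and colimits. We then have two points $x=(x_j)$ and $y=(y_j)$ of $P_0$, and the map in question is
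$$1\times_P1\longrightarrow1\times_Q1=\prod_j\bigl(1\times_{\Pi F_j}1\bigr).$$
Let $F_j'$ be the path pullback of $x_j$ and $y_j$. Then $\prod F_j'$ is the path pullback of $x$ and $y$. Since $\Pi$ preserves the limits (2), the displayed map is the map $c$ for the family $(F_j')$. It is $(n-1)$-connective by induction. ∎

**(i)⇒(iii).** Let $\mathcal X$ be the ∞-topos of sheaves on the given slice. It has a pinch by §5. Since $\mathcal D$ is hypercomplete, Lemma 6.1 shows that $\Pi$ preserves countable products. So Proposition 4.1 applies to $H=\mathbf BF$ with $\kappa=\aleph_0$. The countable covers form a pretopology generating the given topology, so $\mathbf BF$ is a sheaf.

**(iii)⇒(ii)** is immediate.

**(ii)⇒(i).** Let $e:Y\to Z$ be an effective epimorphism in $\mathcal D$. Write $M^\delta$ for the underlying set of a manifold $M$, and put
$$F(M)=Z^{\operatorname{Sing}M}\times_{Z^{M^\delta}}Y^{M^\delta}.$$
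Both $\operatorname{Sing}$ and $(-)^\delta$ take Čech nerves of open covers to colimit diagrams of spaces, so $F$ is a sheaf. For contractible $M$, the object $F(M)$ is the $M^\delta$-fold power of $Y$ in $\mathcal D_{/Z}$.

We claim that the resulting map $\Pi F\to Z$ is an equivalence. After base change along $e$, we may assume that $Z=1$ and that $Y$ is pointed. Extending functions on $M\times\{1\}$ to $M\times\mathbb R$ by the base point defines a map $F\to F^{\mathbb R}$. Its composite with $\mathrm{ev}_1$ is the identity, and its composite with $\mathrm{ev}_0$ is constant. The two evaluations agree after applying $\Pi$, so $\Pi F\simeq1$. This proves the claim.

By (ii), $\mathbf BF(\mathbb N)\simeq Z^{\mathbb N}$. The map $Y^{\mathbb N}=F(\mathbb N)\to\mathbf BF(\mathbb N)$ is an effective epimorphism, so $e^{\mathbb N}$ is one. Finally, for a sequence of effective epimorphisms $e_j$, the product $\prod e_j$ is a base change of $(\coprod e_j)^{\mathbb N}$. ∎

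**Examples.** Countable products of epimorphisms are epimorphisms in a replete $1$-topos [BS, §3.1]. This implies (i) for its hypersheaves of spaces: given effective epimorphisms $Y_j\to Z_j$, cover $\prod Z_j$ by a $0$-truncated object $T$, and cover each $Y_j\times_{Z_j}T$ by a $0$-truncated object. Pro-étale hypersheaves and light condensed anima are of this kind.

Condition (i) fails for sheaves on the topological space $\mathbb R$, as the covers by intervals of length $1/j$ show.

The conclusion (iii) passes to any complete ∞-category with realizations that has a conservative family of functors to ∞-topoi as in Theorem C(i), each preserving limits and realizations. This includes algebras over algebraic theories in such an ∞-topos; for spaces, that is the case treated in [P1].

**Remark 6.2.** Hypercompleteness cannot be omitted from Theorem C. Consider the sheaf of complexes $F=\prod_{j\ge0}\Omega^{\ge j}$, where $\Omega^{\ge j}$ is the truncated de Rham complex in its usual degrees. On a manifold of fixed dimension, the product is a finite sum.

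The concordance $\omega\mapsto t\omega$ shows that $\mathbf B\Omega^k=0$ for each $k$. Hence $\mathbf B\Omega^{\ge j}\simeq\Omega^*$. The map $\mathbf BF(\mathbb N)\to\mathbf BF(*)^{\mathbb N}$ is therefore
$$\bigoplus_j\mathbb R^{\mathbb N}\longrightarrow\Bigl(\bigoplus_j\mathbb R\Bigr)^{\mathbb N},$$
which is not surjective. So (ii) fails for spectra.

It then fails for the ∞-topos of parametrized spectra [Ho], in which spectra are closed under limits and realizations. That ∞-topos satisfies (i), because its effective epimorphisms are detected on base spaces.

## 7. Proof of Corollary D

We use three known results.

* **(K1)** The map $F\to\mathbf BF$ is the reflection onto homotopy invariant presheaves. See [ADH, Proposition 5.1.2] and [CCL, §2.2]; the same proof applies to $G$-manifolds.
* **(K2)** The functor $\Pi_{\mathrm{gl}}$ exhibits global spaces, meaning presheaves on the global indexing category of compact Lie groups, as the localization of sheaves on separated stacks at the maps $\mathfrak X\times\mathbb R\to\mathfrak X$. It sends $*/\!/G$ to the presheaf represented by $G$. The same holds when the isotropy groups are restricted to any collection of compact Lie groups [CCL, Main Theorem and its Corollary].
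* **(K3)** The corresponding localization of sheaves on $G$-manifolds is the ∞-category of $G$-spaces, and it sends a $G$-manifold to its equivariant homotopy type [Cn, Theorem 4.4.16].

**Part 1.** The orbit space of a separated stack is Hausdorff, second countable and locally compact. By the linearization theorem (see [CCL, §2.1]), the stack has a basis of open substacks $V/\!/G$, with $G$ compact and $V$ an orthogonal representation. Smooth functions of $|v|^2$ provide bump functions, and the usual construction gives subordinate partitions of unity. So Theorem A applies, and $\mathbf BF$ is a sheaf.

By (K1), $\mathbf BF$ is then the reflection of $F$ onto homotopy invariant *sheaves*. By (K2),
$$\mathbf BF(\mathfrak X)\simeq\operatorname{Map}_{\mathrm{gl}}(\Pi_{\mathrm{gl}}\mathfrak X,\Pi_{\mathrm{gl}}F).$$
Taking $\mathfrak X=*/\!/G$ identifies $(\Pi_{\mathrm{gl}}F)(G)$ with $\mathbf BF(*/\!/G)$. For $Y\in\operatorname{Sh}(\mathsf{Man})$, apply this to the sheaf $F=\operatorname{Map}(-,Y)$, for which $\mathbf BF(\mathfrak X)=\Pi(Y^{\mathfrak X})$.

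The shape functor on $\operatorname{Sh}(\mathsf{Man})$ is a left adjoint, so $\operatorname{Map}(\Pi(-),\Pi Y)$ satisfies descent. Thus $\Pi(Y^{(-)})\to\operatorname{Map}(\Pi(-),\Pi Y)$ is a map of homotopy invariant sheaves. The last assertion follows from (K2) for the collection of isotropy groups of $\mathfrak X$.

**Part 2.** Averaging gives invariant partitions of unity. Argue as in Part 1, using (K3).

**Part 3.** We have $\Pi\,\Gamma(U,E)=|\operatorname{Map}_M(U\times\mathbb A^\bullet,E)|$. This is a sheaf by Theorem A for $\mathsf{Man}_{/M}$. Sheaves on a manifold are hypercomplete [HTT, 7.2.3.6 and 7.2.1.12], so equivalences between them are detected on stalks.

**Part 4.** Regard $X$ and its open subsets as sheaves on $\mathsf{Man}$. Call a sheaf $W$ *Oka* if $\Pi(Y^W)\to\operatorname{Map}(\Pi W,\Pi Y)$ is an equivalence for all $Y$. Convex open sets are Oka, since they are empty or smoothly contractible.

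For a smooth function $f$, the subobject $[f\ne0]$ is the usual cozero set. By Corollary 4.2, an open set is Oka if it has an open cover $\{U_a\}$ with Oka finite intersections and a partition of unity with $\{\varphi_a\ne0\}\subset U_a$.

Let $W=\{f\ne0\}$ for a smooth function $f$ on $X$. We claim that every open cover $\{U_a\}$ of $W$ has a subordinate smooth partition of unity. Choose a partition of unity $(\rho_n)$ on $\mathbb R\setminus0$ with compact supports. For each $n$, choose a partition of unity on $X$ subordinate to the $U_a$ together with $X\setminus f^{-1}(\operatorname{supp}\rho_n)$. Let $\psi_{n,a}$ be its member belonging to $U_a$. Then $\varphi_a=\sum_n\rho_n(f)\,\psi_{n,a}$ is the required partition on $W$.

If $W$ lies in a chart, it is covered by open sets that are convex in that chart. Their finite intersections are convex, so $W$ is Oka.

Finally, cover $X$ by the cozero sets of a partition of unity subordinate to an atlas. Their finite intersections are cozero sets lying in charts. Hence $X$ is Oka. ∎
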